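\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\HS}{\mathscr H}
\newcommand{\GS}{\mathscr G}
\newcommand{\NS}{\mathscr N}
\newcommand{\hf}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\HD}{H^{\mathrm D}}
\newcommand{\RD}{R^{\mathrm D}}
\newcommand{\eS}{\overline S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The resolvent formula and spectral relation for boundary pairs:\\
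a proof by two substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Post's theorem on elliptically regular boundary
pairs. The theorem consists of a Krein-type formula for the difference of the
Neumann and Dirichlet resolvents, and a description of the Neumann spectrum by
the Dirichlet-to-Neumann operator. Both parts follow from two substitutions in
the weak Neumann problem at a fixed spectral parameter. No normal derivative,
scale of Hilbert spaces or holomorphy is used. The same substitutions show that
Post's spectral relations for isolated points and for the discrete and
essential spectrum hold without his positivity assumption.
\end{abstract}

\section{Introduction}

\subsection{The basic example}

Let $\Delta\ge0$ be the Laplacian on a manifold with boundary, and let $z$ lie
outside the Dirichlet spectrum. A Neumann problem can carry its datum in the
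interior or on the boundary:
\[
  (\Delta-z)w=f,\quad \partial_{\mathrm n}w=0,
  \qquad\text{or}\qquad
  (\Delta-z)u=0,\quad \partial_{\mathrm n}u=\eta .
\]
Solving the first problem amounts to inverting the Neumann Laplacian minus $z$.
Solving the second amounts to inverting the Dirichlet-to-Neumann operator.

Each problem can be turned into the other. If we subtract from $w$ the solution
of the same equation with Dirichlet conditions, we obtain a problem of the
second kind. If we subtract from $u$ the solution of the second problem at the
point $-1$, we obtain one of the first kind. We show that these two familiar
substitutions, carried out for quadratic forms, prove the whole main theorem
of~\cite{P16}.

\subsection{Boundary pairs and the main theorem}

We use the setting of~\cite{P16}. Let $\hf$ be a densely defined, closed,
non-negative form in a complex Hilbert space $\HS$. Forms and inner products
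are linear in the first argument. For $z\in\C$ and $u,v\in\HS^1:=\dom\hf$ put
\[
  \hf_z(u,v):=\hf(u,v)-z\ip uv .
\]
Then $\HS^1$ is a Hilbert space with inner product $\ip uv_1:=\hf_{-1}(u,v)$.

\begin{definition}
A \emph{boundary pair} $(\Gamma,\GS)$ for $\hf$ is given by a Hilbert space
$\GS$ and a bounded operator $\Gamma\colon\HS^1\to\GS$ whose kernel is dense in
$\HS$ and whose range $\GS^{1/2}:=\ran\Gamma$ is dense in $\GS$.
\end{definition}

The closed forms $\hf$ and $\hf|_{\ker\Gamma}$ define non-negative self-adjoint
operators in $\HS$, the \emph{Neumann operator} $H$ and the \emph{Dirichlet
operator} $\HD$. We write $R(z):=(H-z)^{-1}$ and $\RD(z):=(\HD-z)^{-1}$. Let
\[
  \NS^1(z):=\{\,u\in\HS^1\mid \hf_z(u,v)=0\text{ for all }v\in\ker\Gamma\,\}.
\]
For $z\notin\sigma(\HD)$, the map $\Gamma\colon\NS^1(z)\to\GS^{1/2}$ is
bijective (Lemma~\ref{lem:dir}). Its inverse $S(z)$ is the \emph{Dirichlet
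solution operator}, and we put $S:=S(-1)$. The \emph{Dirichlet-to-Neumann form}
is
\[
  \lf_z(\varphi,\psi):=\hf_z(S(z)\varphi,S\psi),
  \qquad \varphi,\psi\in\GS^{1/2}.
\]
It defines the \emph{Dirichlet-to-Neumann operator} $\Lambda(z)$ in $\GS$: for
$\varphi\in\GS^{1/2}$ and $\eta\in\GS$,
\begin{equation}\label{eq:dtn}
  \Lambda(z)\varphi=\eta
  \quad:\Longleftrightarrow\quad
  \lf_z(\varphi,\psi)=\ip\eta\psi_\GS\ \text{ for all }\psi\in\GS^{1/2}.
\end{equation}
Throughout, an equation $Ax=y$ includes the assertion $x\in\dom A$. As usual,
$0\notin\sigma(A)$ means that $A$ maps its domain bijectively onto the whole
space and has a bounded inverse.

\begin{definition}
The boundary pair is \emph{elliptically regular} if there is $C>0$ with
$\|S\varphi\|_\HS\le C\|\varphi\|_\GS$ for all $\varphi\in\GS^{1/2}$. It is
\emph{positive} if there is $c>0$ with $\|S\varphi\|_\HS\ge c\|\varphi\|_\GS$
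for all $\varphi\in\GS^{1/2}$.
\end{definition}

In the elliptically regular case, $S(z)$ extends to a bounded operator
$\eS(z)\colon\GS\to\HS$, again by Lemma~\ref{lem:dir}. The following is the
main theorem stated in~\cite[Sec.~1.2]{P16}.

\begin{theorem}[Post]\label{thm:main}
Let $(\Gamma,\GS)$ be elliptically regular and let
$z\in\C\setminus\sigma(\HD)$. Then
\begin{equation}\label{eq:spec}
  z\in\sigma(H)\quad\Longleftrightarrow\quad 0\in\sigma(\Lambda(z)).
\end{equation}
If $z\notin\sigma(H)$, then $\Lambda(z)^{-1}\colon\GS\to\GS$ is bounded and
\begin{equation}\label{eq:krein}
  R(z)-\RD(z)=\eS(z)\,\Lambda(z)^{-1}\,\eS(\bar z)^* .
\end{equation}
\end{theorem}

\subsection{Purpose of this article}

The proof in~\cite{P16} has several stages. The resolvents and the
Dirichlet-to-Neumann operator are first extended to three scales of Hilbert
spaces. A weak form of~\eqref{eq:krein} is then obtained from identities for
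non-orthogonal projections and their duals. For the implication
``$\Rightarrow$'' in~\eqref{eq:spec}, Post shows that $\lf_z$ is closed and
sectorial, that $\dom\Lambda(z)$ is independent of $z$, and that
$\Lambda(z)^{-1}$ is holomorphic. He concludes by using that a resolvent has no
holomorphic continuation into the spectrum.

Our aim is to replace all of these stages by Proposition~\ref{prp:neu}, which
rewrites one variational equation in three ways. The proof of
Theorem~\ref{thm:main} occupies Sections~\ref{sec:weak} and~\ref{sec:proof}. It
starts from the definitions and uses no result of~\cite{P16}.

The substitutions do not require either problem to be uniquely solvable. They
therefore compare the ranges of $H-z$ and $\Lambda(z)$ at points of the
spectrum too, and this gives the following refinement.

\begin{theorem}\label{thm:fine}
Let $(\Gamma,\GS)$ be elliptically regular and let
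$\lambda\in\R\setminus\sigma(\HD)$. Then $\lambda$ is an isolated point of
$\sigma(H)$ if and only if $0$ is an isolated point of
$\sigma(\Lambda(\lambda))$. Moreover,
\[
  \lambda\in\sigma_{\mathrm{disc}}(H)\Longleftrightarrow
  0\in\sigma_{\mathrm{disc}}(\Lambda(\lambda)),
  \qquad
  \lambda\in\sigma_{\mathrm{ess}}(H)\Longleftrightarrow
  0\in\sigma_{\mathrm{ess}}(\Lambda(\lambda)).
\]
\end{theorem}

Post proves this by means of operator pencils for pairs that are also positive,
and he treats the discrete spectrum when $\Gamma$ is compact
\cite[Sec.~4.3]{P16}. Positivity fails in the basic example. He leaves open
whether his pencil criterion can fail for an elliptically regular pair that is
not positive \cite[Sec.~4.2]{P16}. It cannot; see Remark~\ref{rem:pencil}.

\subsection{Relation with boundary triples and other works}

The ansatz $w=\RD(z)f+S(z)\varphi$ is the classical route to Krein's formula
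for boundary triples. See Derkach and Malamud~\cite{DM91}, Behrndt and
Langer~\cite[Thm.~2.8]{BL07}, and, for adjoint pairs, Behrndt~\cite{B26}. These
arguments use a second boundary map $\Gamma_1$ and Green's identity. To apply
them to a boundary pair, one first has to construct a triple and identify its
Weyl function; this connection is developed by Derkach, Hassi and
Malamud~\cite{DHM17}. Our identity~\eqref{eq:green} is a version for forms of
the formula $\gamma(\bar z)^*=\Gamma_1(A_0-z)^{-1}$ of that theory, and it
needs no such construction.

The closest short proof of a relation like~\eqref{eq:spec} for unbounded
operator functions that we know is due to Cacciapuoti, Fermi and
Posilicano~\cite{CFP18}. They start from an operator defined by Krein's formula
on a non-empty set, and from the difference identity for a $Q$-function. They
write down a candidate for the inverse at the other points and verify it by
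multiplying from both sides. For a boundary pair, both starting points would
have to be proved first. Formula~\eqref{eq:ntd} below is the counterpart of
their candidate. Here it is read off from a substitution, before Krein's
formula is known at any point.

The description of $\Lambda(z)$ in Proposition~\ref{prp:neu}(a) is that of
Arendt and ter Elst~\cite{AtE12}; see also~\cite{AEKS14}. It is noted
in~\cite{P16}, which also contains the formulae~\eqref{eq:dsol}
and~\eqref{eq:pert}, a version of~\eqref{eq:ntd} in the scale of Hilbert
spaces, and a direct proof of the correspondence between the kernels of $H-z$
and $\Lambda(z)$. Our argument can be seen as the inhomogeneous version of that
last proof. Finally, correspondences of kernels, closed ranges and essential
spectra are familiar for Schur complements; see Adler and Engel~\cite{AE18} and
Gerhat~\cite{G22}.

\subsection{Structure of this article}

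Section~\ref{sec:weak} treats the weak Dirichlet and Neumann problems. In
Section~\ref{sec:krein} we deduce the two theorems, and a weak version of
Theorem~\ref{thm:main} for arbitrary boundary pairs. Section~\ref{sec:ex}
contains an example.

\section{The weak Dirichlet and Neumann problems}\label{sec:weak}

We fix a boundary pair and a point $z\in\C\setminus\sigma(\HD)$. Since $\HD$ is
self-adjoint, also $\bar z\notin\sigma(\HD)$.

\subsection{Preliminaries}

By the first representation theorem \cite[Thms.~VI.2.1 and~VI.2.6]{K66}, the
self-adjoint operators $H$ and $\HD$ are characterised as follows. For
$f\in\HS$,
\begin{alignat}{3}
  (H-z)g=f &\quad\Longleftrightarrow\quad& g&\in\HS^1
    &&\text{ and }\ \hf_z(g,v)=\ip fv\ \text{ for all }v\in\HS^1,
    \label{eq:repN}\\
  (\HD-z)g=f &\quad\Longleftrightarrow\quad& g&\in\ker\Gamma
    &&\text{ and }\ \hf_z(g,v)=\ip fv\ \text{ for all }v\in\ker\Gamma.
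    \label{eq:repD}
\end{alignat}
Since $\hf_z=\ip\cdot\cdot_1-(z+1)\ip\cdot\cdot$, we have
\begin{equation}\label{eq:shift}
  \hf_z(u,v)-\ip wv_1=\hf_z(u-w,v)-\ip{(z+1)w}v
  \qquad\text{for }u,v,w\in\HS^1.
\end{equation}

\subsection{The Dirichlet solution operator}

The space $\NS^1(-1)$ is the orthogonal complement of the closed subspace
$\ker\Gamma$ in $\HS^1$. Hence $\Gamma$ maps it bijectively onto $\GS^{1/2}$,
and $S$ is well defined.

\begin{lemma}\label{lem:dir}
For each $\varphi\in\GS^{1/2}$ there is exactly one $u\in\NS^1(z)$ with
$\Gamma u=\varphi$, namely
\begin{equation}\label{eq:dsol}
  S(z)\varphi=\bigl(1+(z+1)\RD(z)\bigr)S\varphi .
\end{equation}
In particular, if the pair is elliptically regular, then $S(z)$ has a bounded
extension $\eS(z)\colon\GS\to\HS$.
\end{lemma}

\begin{proof}
The condition $\Gamma u=\varphi$ means that $u-S\varphi\in\ker\Gamma$. Take
$w=S\varphi$ and $v\in\ker\Gamma$ in~\eqref{eq:shift}, so that $\ip wv_1=0$.
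By~\eqref{eq:repD}, such a $u$ lies in $\NS^1(z)$ if and only if
$(\HD-z)(u-S\varphi)=(z+1)S\varphi$.
\end{proof}

\subsection{The Neumann problem and the two substitutions}

Assume now that the pair is elliptically regular. Let $K\colon\GS\to\HS^1$ be
the Hilbert space adjoint of $\Gamma$, and put $B:=\eS(\bar z)^*\colon\HS\to\GS$.
Both operators are bounded, and
\[
  \ip{K\eta}v_1=\ip\eta{\Gamma v}_\GS,\qquad
  \ip{Bf}{\Gamma v}_\GS=\ip f{S(\bar z)\Gamma v}
  \qquad\text{for }v\in\HS^1.
\]
We call $u\in\HS^1$ a \emph{solution with Neumann datum} $\eta\in\GS$ if
\begin{equation}\label{eq:neu}
  \hf_z(u,v)=\ip\eta{\Gamma v}_\GS\qquad\text{for all }v\in\HS^1 .
\end{equation}

\begin{proposition}\label{prp:neu}
Let $u\in\HS^1$ and $\eta\in\GS$. Each of the following is equivalent
to~\eqref{eq:neu}:
\begin{itemize}
\item[\upshape(a)] $u=S(z)\varphi$ for some $\varphi$ with
  $\Lambda(z)\varphi=\eta$ (necessarily $\varphi=\Gamma u$);
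\item[\upshape(b)] $(H-z)(u-K\eta)=(z+1)K\eta$.
\end{itemize}
If $\eta=Bf$ with $f\in\HS$, then~\eqref{eq:neu} is also equivalent to
\begin{itemize}
\item[\upshape(c)] $(H-z)(u+\RD(z)f)=f$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Testing~\eqref{eq:neu} with $v\in\ker\Gamma$ shows that every solution lies
in $\NS^1(z)$, so it has the form $S(z)\varphi$. For any $u=S(z)\varphi$ and
$v\in\HS^1$ we have $\hf_z(u,v)=\lf_z(\varphi,\Gamma v)$, because
$v-S\Gamma v\in\ker\Gamma$. For such $u$, condition~\eqref{eq:neu} is therefore
the definition~\eqref{eq:dtn} of $\Lambda(z)\varphi=\eta$.

(b) Take $w=K\eta$ in~\eqref{eq:shift}. The left side vanishes for all
$v\in\HS^1$ if and only if~\eqref{eq:neu} holds. By~\eqref{eq:repN}, the right
side does so if and only if (b) holds.

(c) Put $g:=\RD(z)f\in\ker\Gamma$. Given $v\in\HS^1$, put
$p:=S(\bar z)\Gamma v\in\NS^1(\bar z)$. Then
$\hf_z(g,p)=\overline{\hf_{\bar z}(p,g)}=0$ and $v-p\in\ker\Gamma$.
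By~\eqref{eq:repD},
\begin{equation}\label{eq:green}
  \hf_z(g,v)=\hf_z(g,v-p)=\ip f{v-p}=\ip fv-\ip{Bf}{\Gamma v}_\GS .
\end{equation}
Hence $\hf_z(u,v)-\ip{Bf}{\Gamma v}_\GS=\hf_z(u+g,v)-\ip fv$ for all
$v\in\HS^1$, and the claim follows from~\eqref{eq:repN}.
\end{proof}

\section{Resolvent formulae and spectral relations}\label{sec:krein}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The letters (a), (b), (c) refer to Proposition~\ref{prp:neu}.

Suppose that $z\notin\sigma(H)$. By (b), each datum $\eta\in\GS$ has exactly
one solution, namely $u=K\eta+(z+1)R(z)K\eta$. By (a), $\Lambda(z)$ is then
bijective, and
\begin{equation}\label{eq:ntd}
  \Lambda(z)^{-1}=\Gamma\bigl(1+(z+1)R(z)\bigr)K .
\end{equation}
This operator is bounded, because the identity
$\|R(z)f\|_1^2=\ip{f+(z+1)R(z)f}{R(z)f}$ shows that $R(z)$ is bounded from
$\HS$ to $\HS^1$. Thus $0\notin\sigma(\Lambda(z))$. For $f\in\HS$, the vector
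$R(z)f-\RD(z)f$ is a solution with datum $Bf$ by (c). By (a), it equals
$S(z)\Lambda(z)^{-1}Bf$. This is~\eqref{eq:krein}.

Conversely, suppose that $\Lambda(z)$ is bijective, and let $f\in\HS$. By (a),
the datum $Bf$ has exactly one solution. By (c), the equation $(H-z)w=f$ then
has exactly one solution. So the closed operator $H-z$ is bijective, and
$z\notin\sigma(H)$.
\end{proof}

\subsection{Isolated points, discrete and essential spectrum}

We did not need to know that $\Lambda(z)$ is closed. This is true also for
$z\in\sigma(H)$, as the next lemma shows. Put $\Lambda:=\Lambda(-1)$ and
$\eS:=\eS(-1)$.

\begin{lemma}\label{lem:sa}
For an elliptically regular pair and $z\notin\sigma(\HD)$, the operator
$\Lambda(z)$ is closed and densely defined. It is self-adjoint if $z$ is real.
\end{lemma}

\begin{proof}
By~\eqref{eq:ntd}, $\Lambda$ is the inverse of the injective, bounded,
self-adjoint operator $\Gamma K$. Hence $\Lambda$ is self-adjoint. For
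$\varphi,\psi\in\GS^{1/2}$, the vector $S(z)\varphi-S\varphi\in\ker\Gamma$ is
orthogonal to $S\psi$ in $\HS^1$. Therefore
\begin{equation}\label{eq:pert}
  \lf_z(\varphi,\psi)=\lf_{-1}(\varphi,\psi)-(z+1)\ip{S(z)\varphi}{S\psi}.
\end{equation}
By~\eqref{eq:dtn} and~\eqref{eq:dsol}, this gives
\[
  \Lambda(z)=\Lambda-(z+1)\,\eS^{\,*}\bigl(1+(z+1)\RD(z)\bigr)\eS,
  \qquad \dom\Lambda(z)=\dom\Lambda .
\]
The subtracted operator is bounded, and it is self-adjoint for real $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
We use Proposition~\ref{prp:neu} with $z=\lambda$. Comparing (a) with (b) gives
the first two of the following identities, and comparing (a) with (c) gives the
third:
\begin{align*}
  \ker(H-\lambda)&=S(\lambda)\ker\Lambda(\lambda),\\
  \ran\Lambda(\lambda)
    &=\{\,\eta\in\GS\mid(\lambda+1)K\eta\in\ran(H-\lambda)\,\},\\
  \ran(H-\lambda)&=\{\,f\in\HS\mid Bf\in\ran\Lambda(\lambda)\,\}.
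\end{align*}
Since $S(\lambda)$ is injective, the two kernels have the same dimension. Each
range is the preimage of the other under a bounded operator, so one is closed
if and only if the other is.

A self-adjoint operator $A$ has closed range if and only if its part in
$(\ker A)^\perp$ is boundedly invertible. By the spectral theorem, this holds
if and only if $0$ is not an accumulation point of $\sigma(A)$. By
Lemma~\ref{lem:sa}, we may apply this to $\Lambda(\lambda)$ as well as to
$H-\lambda$. Together with~\eqref{eq:spec}, it gives the statement on isolated
points.

The discrete spectrum consists of the isolated points of the spectrum with
finite-dimensional eigenspace, and the essential spectrum is the rest of the
spectrum. The other two statements therefore follow from the equality of the
kernel dimensions and from~\eqref{eq:spec}.
\end{proof}

\begin{remark}\label{rem:pencil}
By~\eqref{eq:spec}, the spectrum $\{z\mid0\in\sigma(\Lambda(z))\}$ of the
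pencil $\Lambda(\cdot)$ equals $\sigma(H)\setminus\sigma(\HD)$.
By~\eqref{eq:ntd}, $\Lambda(\cdot)^{-1}$ has at most a simple pole at each
isolated point of this set. By Theorem~\ref{thm:fine}, these points are exactly
the $\lambda$ for which $0$ is isolated in $\sigma(\Lambda(\lambda))$. Thus the
pencil criterion of~\cite[Sec.~4.2]{P16} holds for the Dirichlet-to-Neumann
family of every elliptically regular pair.
\end{remark}

\subsection{Boundary pairs without elliptic regularity}

Post also gives a weak resolvent formula for arbitrary boundary pairs, which
covers the Zaremba problem. It follows from Theorem~\ref{thm:main} by the
change of boundary space that he calls regularisation \cite[Sec.~5.4]{P16}.

Give $\GS^{1/2}$ the Hilbert norm $\|\varphi\|_{1/2}:=\|S\varphi\|_1$, and let
$\GS^{-1/2}$ be the space of bounded antilinear functionals on it.
By~\eqref{eq:dsol}, $S(z)\colon\GS^{1/2}\to\HS^1$ is bounded. We thus obtain
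bounded operators
\[
  \breve\Lambda(z)\colon\GS^{1/2}\to\GS^{-1/2},\quad
  \varphi\mapsto\lf_z(\varphi,\cdot),
  \qquad
  S(\bar z)^*\colon\HS\to\GS^{-1/2},\quad
  f\mapsto\ip f{S(\bar z)\,\cdot\,}.
\]

\begin{corollary}
Let $(\Gamma,\GS)$ be any boundary pair and let $z\notin\sigma(\HD)$. Then
$z\notin\sigma(H)$ if and only if $\breve\Lambda(z)$ is bijective. In this case
$R(z)-\RD(z)=S(z)\breve\Lambda(z)^{-1}S(\bar z)^*$.
\end{corollary}

\begin{proof}
Since $S\Gamma$ is an orthogonal projection in $\HS^1$, we have
$\|\Gamma u\|_{1/2}\le\|u\|_1$. Also $\|S\varphi\|_\HS\le\|\varphi\|_{1/2}$.
Hence $(\Gamma,\GS^{1/2})$ is an elliptically regular boundary pair, with the
same $H$, $\HD$, $S(z)$ and $\lf_z$. Let $J\colon\GS^{1/2}\to\GS^{-1/2}$ be the
Riesz isomorphism. For the new pair, the Dirichlet-to-Neumann operator is
$J^{-1}\breve\Lambda(z)$ and the operator $B$ is $J^{-1}S(\bar z)^*$. Now apply
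Theorem~\ref{thm:main}; the factors $J$ cancel in~\eqref{eq:krein}.
\end{proof}

\section{Example: the Laplacian on a strip}\label{sec:ex}

We illustrate Theorem~\ref{thm:fine} with a pair that is not positive and whose
boundary map is not compact. Let $X=(0,1)\times\R$, $\HS=L^2(X)$ and
$\hf(u,u)=\|\nabla u\|^2$ on the Sobolev space $\mathsf H^1(X)$. Let
$\GS=L^2(\R)$ and $\Gamma u=u(0,\cdot)$. Separation of variables gives
$\sigma(H)=[0,\infty)$ and $\sigma(\HD)=[\pi^2/4,\infty)$.

Take the Fourier transform in the second variable. For $\lambda<\pi^2/4$ and
$\kappa^2=\xi^2-\lambda$ we obtain
\[
  \widehat{S(\lambda)\varphi}(s,\xi)
    =\frac{\cosh(\kappa(1-s))}{\cosh\kappa}\,\hat\varphi(\xi),
  \qquad
  \widehat{\Lambda(\lambda)\varphi}(\xi)=m_\lambda(\xi)\,\hat\varphi(\xi),
  \quad m_\lambda(\xi):=\kappa\tanh\kappa .
\]
For $\lambda=-1$, the quotient lies in $(0,1]$, and its norm in $L^2(0,1)$
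tends to $0$ as $|\xi|\to\infty$. So the pair is elliptically regular and not
positive.

The function $m_\lambda$ is continuous, unbounded and increasing in $|\xi|$,
and it has the sign of $\xi^2-\lambda$. Hence
$\sigma(\Lambda(\lambda))=\sigma_{\mathrm{ess}}(\Lambda(\lambda))
=[m_\lambda(0),\infty)$. In particular $\Gamma K=\Lambda^{-1}$ is not compact,
and neither is $\Gamma$. The interval contains $0$ exactly when $\lambda\ge0$,
that is, when $\lambda\in\sigma_{\mathrm{ess}}(H)$.

\end{document}
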